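# A short proof of the rainbow Dirac theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joos and Kim proved that any $n$ graphs of minimum degree at least $n/2$ on a common set of $n\ge 3$ vertices have a rainbow Hamilton cycle. We give a self-contained proof in less than a page. It consists of one double count and four uses of the pigeonhole step from the usual proof of Dirac's theorem. The method also gives short proofs of the Ore-type extension of Liu, Chen and Ma and of the perfect matching theorem of Joos and Kim.

## 1. Introduction

Let $G_1,\dots,G_m$ be graphs, not necessarily distinct, on a common vertex set $V$. We call the indices *colours*. A path, cycle or matching is *rainbow* if its edges can be given distinct colours so that each edge of colour $c$ lies in $G_c$. When we speak of the colours on a rainbow graph, one such colouring has been fixed.

**Theorem 1** (Joos and Kim [6]). *Let $n\ge 3$, and let $G_1,\dots,G_n$ be graphs on a common $n$-element vertex set $V$, each of minimum degree at least $n/2$. Then there is a rainbow Hamilton cycle.*

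**Previous results.** When the graphs are all equal, this is Dirac's theorem [5], so the bound is sharp. Theorem 1 was conjectured by Aharoni [1], proved asymptotically by Cheng, Wang and Zhao [4], and proved exactly by Joos and Kim [6].

Later work has aimed at stronger statements. Cheng, Li, Sun and Wang [3] proved a directed version for large $n$, using absorption and regularity. Liu, Chen and Ma [8] proved an Ore-type version, which I know through its statement in [2, 7]. Chen and Chen [2] proved local Ore-type and Fan-type results by a much longer argument.

The simplest earlier proof of Theorem 1 known to me is the original one. After setting aside $n\in\{3,4\}$, it has three parts.

1. An analysis of a longest rainbow path or cycle produces a rainbow cycle that misses just one vertex $y$.
2. An auxiliary digraph is defined from this cycle. If some vertex has large in-degree, the cycle is rerouted through $y$.
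3. Otherwise, a finer count shows that more than half of the vertices of the cycle have in-degree exactly $\lfloor n/2-1\rfloor$. A different rerouting then finishes the proof.

**What is new.** The contribution of this note is a simpler proof of Theorem 1, valid for every $n\ge3$.

- **Part 3 is eliminated.** In [6], no arcs leave $y$. We assign the unused colour to $y$ and count its arcs like those of any other vertex. Plain averaging then always gives a vertex of large in-degree, and the rerouting of part 2 still works with the new arcs.
- **Part 1 is reduced to a single exchange of edges.** We start from an edge-maximal counterexample, so no path or cycle on fewer than $n-1$ vertices is considered.

The use of an $(n-1)$-cycle, the auxiliary digraph and the individual exchanges come from [6]. The edge-maximal counterexample and the two facts that open Section 2 come from the standard proof of the theorems of Dirac and Ore [9]. No result from the literature is used in the proofs.

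## 2. Proof of Theorem 1

Given an oriented cycle in the complete graph on $V$, write $x^+$ for the successor of $x$. Put $x^+=x$ if $x$ is not on the cycle, so that $x\mapsto x^+$ is a permutation of $V$. We use two standard facts.

**(P) Pigeonhole.** *If $u\in V$, $c$ is a colour, and $X\subseteq V\setminus\{u\}$ has $|X|>n/2-1$, then $u^+x^+\in G_c$ for some $x\in X$.*

Indeed, $u^+$ has at most $n/2-1$ non-neighbours in $G_c$ other than itself.

**(S) Switching.** *If $u$ and $x$ are distinct vertices of the cycle, then replacing $uu^+,\,xx^+$ by $ux,\,u^+x^+$ gives a cycle on the same vertices.*

Indeed, this reverses the segment from $u^+$ to $x$. We allow $u$ and $x$ to be consecutive, in which case the same two edges are put back, possibly with new colours.

Suppose the theorem fails for some $n$, and take a counterexample on $V$ with the largest total number of edges. Some $G_c$ is not complete, which forces $n\ge4$. Adding a missing edge to $G_c$ creates a rainbow Hamilton cycle, so the counterexample has a rainbow Hamilton path.

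**Step 1: a rainbow cycle missing one vertex.** Delete an end $y$ of this path. The remaining path has two unused colours $a,b$. Close it into an oriented cycle with an uncoloured edge $uu^+$. By (P), with $X$ the neighbourhood of $u$ in $G_a$, there is a vertex $x$ with
$$ux\in G_a\qquad\text{and}\qquad u^+x^+\in G_b .$$
If $x=y$, then $x^+=y$, and these two edges complete the path to a rainbow Hamilton cycle. So $x$ is on the cycle, and (S) gives a rainbow cycle $C$ on $V\setminus\{y\}$.

**Step 2: averaging.** Orient $C$, and let $x^+$ now refer to $C$. Name the colours after the vertices, so that each edge $xx^+$ of $C$ has colour $x$ and the unused colour is $y$. For $v\in V$ put
$$I(v)=\{x\in V: xv\in G_x\}.$$
Counting pairs in two ways gives
$$\sum_{v\in V}|I(v)|=\sum_{x\in V}\deg_{G_x}(x)\ \ge\ n\cdot\frac n2. \tag{1}$$
If $|I(y)|\ge n/2$, then (P) with $u=y$ gives $x\in I(y)$ with $yx^+\in G_y$. Inserting $y$ between $x$ and $x^+$ then gives a rainbow Hamilton cycle. So $|I(y)|<n/2$, and by (1) some vertex $v$ of $C$ has $|I(v)|>n/2$.

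**Step 3: insert $y$ and switch.** By (P), with $u=y$ and $X$ the neighbourhood of $y$ in $G_v$, there is a vertex $w$ of $C$ with
$$wy\in G_v\qquad\text{and}\qquad yw^+\in G_y .$$
Insert $y$ between $w$ and $w^+$ using these two colours. This gives an oriented Hamilton cycle $H$. Write $x^*$ for the successor of $x$ on $H$. For every $x\ne w$, including $x=y$, the edge $xx^*$ has colour $x$, while $ww^*$ has colour $v$. Since $H$ is not rainbow, $w\neq v$. Thus $H$ uses colour $v$ twice, misses colour $w$, and uses every other colour once.

We have $v\notin I(v)$ and $|I(v)\setminus\{w\}|>n/2-1$. So (P), applied to $H$ with $u=v$, gives $x\in I(v)\setminus\{w\}$ with $v^*x^*\in G_w$. Use (S) to replace
$$vv^*\ (\text{colour }v),\quad xx^*\ (\text{colour }x)\qquad\text{by}\qquad vx\ (\text{colour }x),\quad v^*x^*\ (\text{colour }w).$$
The result is a Hamilton cycle that uses every colour exactly once, a contradiction. $\blacksquare$

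## 3. Two further applications

This section is not needed for Theorem 1. It shows that the same ideas give short proofs of two other known theorems.

### 3.1. An Ore-type condition

Put $\delta(x)=\min_c\deg_{G_c}(x)$.

**Theorem 2** (Liu, Chen and Ma [8]). *Let $G_1,\dots,G_n$ be graphs on a common set $V$ of $n\ge3$ vertices. Suppose that $\delta(p)+\delta(q)\ge n$ whenever $p\neq q$ are non-adjacent in at least one $G_c$. Then there is a rainbow Hamilton cycle.*

*Proof.* We follow Section 2. The conclusion of (P) now holds whenever $|X|+\delta(u^+)\ge n$, because $u^+$ has at most $n-1-\delta(u^+)$ non-neighbours in $G_c$ other than itself.

The hypothesis is preserved by adding edges. So an edge-maximal counterexample has a rainbow Hamilton path whose ends $p,q$ are non-adjacent in some $G_c$. Then $n\le\delta(p)+\delta(q)\le 2(n-2)$. Hence $n\ge4$, and we may choose $y\in\{p,q\}$ with $\delta(y)\ge n/2$. The two uses of (P) with $u=y$ therefore remain valid. The other changes are as follows.

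- In Step 1, if $uu^+\in G_a$, give this edge colour $a$ to obtain $C$. Otherwise $\deg_{G_a}(u)+\delta(u^+)\ge n$, so (P) applies.
- In Step 2, the double count gives $\sum_v|I(v)|\ge\sum_v\delta(v)$. Since $|I(y)|<n/2\le\delta(y)$, some $v$ on $C$ has $|I(v)|\ge\delta(v)+1$.
- In Step 3, if $vv^*\in G_w$, recolouring this edge with $w$ makes $H$ rainbow. Otherwise $|I(v)\setminus\{w\}|+\delta(v^*)\ge\delta(v)+\delta(v^*)\ge n$, so the last use of (P) is valid. $\blacksquare$

### 3.2. Perfect matchings

**Theorem 3** (Joos and Kim [6]). *Let $n\ge2$ be even, and let $G_1,\dots,G_{n/2}$ be graphs on a common $n$-element vertex set $V$, each of minimum degree at least $n/2$. Then there is a rainbow perfect matching.*

The bound (2) and the exchanges below appear in [6]. Once again, assigning the unused colour to an uncovered vertex lets a single count finish the proof.

*Proof.* An edge-maximal counterexample has a rainbow matching covering all but two vertices. For any such matching $M$ and any uncovered vertex $v$, let $I_M(v)$ be the set of covered vertices $x$ that are adjacent to $v$ in the colour of the edge of $M$ at $x$. Then
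$$|I_M(v)|\le n/2-2. \tag{2}$$
To see this, consider the other uncovered vertex. In the unused colour it is adjacent neither to $v$ nor to the partner of any $x\in I_M(v)$, since either edge would yield a rainbow perfect matching. It has at most $n/2-1$ non-neighbours other than itself, which proves (2).

Fix such an $M$, with uncovered vertices $y,z$ and unused colour $a$. For covered $x$, let $x'$ be its partner and $c(x)$ the colour of $xx'$. Put $c(y)=a$, and define
$$I(v)=\{x\in V\setminus\{z\}: xv\in G_{c(x)}\},\qquad B=\{x\text{ covered}: yx'\in G_a\}.$$
Since $yz\notin G_a$, we have $|B|\ge n/2$. We bound each $|I(v)|$ using (2).

- If $v\in\{y,z\}$, then $I(v)=I_M(v)$, so $|I(v)|\le n/2-2$.
- If $v\in B$, replace $vv'$ by $yv'$ in colour $a$. The new matching $M_1$ satisfies $I(v)\subseteq I_{M_1}(v)\cup\{v'\}$, so $|I(v)|\le n/2-1$.
- For any other $v$, let $A$ be the neighbourhood of $v'$ in $G_{c(v)}$. We cannot have both $v'\in B$ and $z\in A$, since $yv$ and $zv'$ could then replace $vv'$. As $v'\notin A$ and $z\notin B$, it follows that $A\cup B\neq V$. Hence there is some $x\in A\cap B$, and $x\notin\{v,v',y,z\}$. Replace $vv'$ and $xx'$ by $v'x$ in colour $c(v)$ and $yx'$ in colour $a$. The new matching $M_2$ satisfies $I(v)\subseteq I_{M_2}(v)\cup\{x,x'\}$, so $|I(v)|\le n/2$.

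Summing these bounds gives
$$(n-1)\frac n2\ \le\ \sum_{x\ne z}\deg_{G_{c(x)}}(x)\ =\ \sum_{v\in V}|I(v)|\ \le\ \frac{n^2}{2}-4-|B|\ <\ (n-1)\frac n2,$$
a contradiction. $\blacksquare$

## References

[1] R. Aharoni, M. DeVos, S. González Hermosillo de la Maza, A. Montejano and R. Šámal, A rainbow version of Mantel's theorem, *Advances in Combinatorics* (2020), Paper 2.

[2] A. Chen and H. Chen, Local Fan-type obstructions and Ore-type conditions for rainbow Hamiltonicity in graph systems, arXiv:2610.13977.

[3] Y. Cheng, H. Li, W. Sun and G. Wang, Transversal Hamilton cycles in digraph collections, arXiv:2501.00998.

[4] Y. Cheng, G. Wang and Y. Zhao, Rainbow pancyclicity in graph systems, *Electron. J. Combin.* 28(3) (2021), P3.24.

[5] G. A. Dirac, Some theorems on abstract graphs, *Proc. London Math. Soc.* (3) 2 (1952), 69–81.

[6] F. Joos and J. Kim, On a rainbow version of Dirac's theorem, *Bull. London Math. Soc.* 52 (2020), 498–504; arXiv:1910.01281.

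[7] L. Li, Y. Wang and G. Yan, Pancyclicity in graph families with the Ore-type condition, arXiv:2604.27535.

[8] Liu, Chen and Ma, Hamiltonian transversal and dipancyclic transversal (2025), as cited in [2, 7].

[9] O. Ore, Note on Hamilton circuits, *Amer. Math. Monthly* 67 (1960), 55.
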